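\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{\vskip-1.7cm \bf Nonlocal gravity with an arbitrary dark energy scale: nonlinear ghost decoupling and the general relativistic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barvinsky's nonlocal gravity admits (Anti)-de Sitter vacua of arbitrary curvature, but it is known to be ghost-free only at linear order and has no general relativistic limit on these vacua. We show that the ghost of its auxiliary field couples to gravitons at cubic order. We then construct covariant nonlocal models, with no scale other than the Planck mass, in which this ghost decouples from the exact classical equations on every background. One member reproduces the linearized Barvinsky model, and another gives exactly the Einstein equations with a free cosmological constant $\Lambda$. Others cross over from an exact general relativistic phase to a phase of enhanced attraction at a density proportional to $\Lambda$, and have a nonlinearly stable de Sitter vacuum.
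\end{abstract}

{\bf Introduction.}
Most explanations of cosmic acceleration \cite{acceleration} put the dark energy scale into the action by hand. Barvinsky \cite{B1,B2} proposed to look instead for a covariant, purely metric theory that has a stable de Sitter (dS) or anti-de Sitter (AdS) solution for {\em every} value of the cosmological constant $\Lambda$. He found a nonlocal action with these solutions and with no ghosts in their linear perturbations. He also argued that it reduces to general relativity (GR) at short distances and imitates dark matter through stronger attraction at densities $|T|\ll M_P^2\Lambda$.

Solodukhin \cite{Sol} extended the solutions and their linear ghost freedom to all Einstein spaces. His work and that of Barvinsky and Gusev \cite{BG} also showed that the expected GR limit does not exist when $\Lambda\neq0$. The best remedy known to us couples matter to a nonlocally rescaled metric \cite{BG,B3}. It restores the Einstein equations at leading order at short distances, but no small parameter controls the corrections \cite{BG}. Ghost freedom has not been established beyond linear order or away from Einstein spaces, and related models with tensor nonlocalities are cosmologically unstable \cite{unstable}. The mechanism that would set the crossover density was left open in \cite{B1}.

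Here we construct a class of models in which these three problems are solved, with matter coupled minimally. Their ghost decouples from the full nonlinear equations. They have a GR limit that is either exact or controlled by a parameter. Their crossover density is proportional to $\Lambda$, whatever its positive value. The construction rests on one observation: in its helicity-two sector the localized action of \cite{B1} is a truncated Taylor series of the difference of two Einstein actions. The truncation couples the ghost, and we undo it.

Several ingredients are known. Two Einstein actions of opposite sign were used by Linde \cite{Linde}. Montesinos and Gonzalez \cite{MG} obtained trace-free Einstein gravity from two Einstein actions with equal volume elements. Theirs is the closest earlier construction, and it is the local mechanism used below. It is a relative of covariant unimodular gravity \cite{HT}. An integration constant multiplies a scalar potential in \cite{SZ}, and actions nonlinear in spacetime integrals appear in \cite{global}. Our screening mechanism is of the symmetron type \cite{symmetron}. What we add is the ghost vertex of the model \cite{B1}, a metric functional that removes this vertex while retaining the linearized theory of \cite{B1} as a special case, and the consequences listed above.

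{\bf Flat-space limit and the ghost vertex.}
We use the Euclidean sign conventions of \cite{B1}. On a closed manifold the action of \cite{B1} equals \cite{BG}
\begin{equation}
S_B=-\frac{M^2}2\int d^4x\,g^{1/2}\,E^{\mu\nu}\frac1{\Box+\hat P}\,E_{\mu\nu},
\qquad E_{\mu\nu}=R_{\mu\nu}-\frac14\,g_{\mu\nu}R, \label{SB}
\end{equation}
where $M$ is the effective Planck mass and $\hat P$ is a symmetric matrix linear in the curvature. Linear ghost freedom on Einstein spaces requires \cite{Sol,BG} that $\hat P\varphi_{\mu\nu}=2R_{\mu\alpha\nu\beta}\varphi^{\alpha\beta}$ up to Ricci terms. On these spaces $\Box+\hat P$ must act on traceless tensors as
\begin{equation}
\hat D\varphi_{\mu\nu}=\Box\varphi_{\mu\nu}+2R_{\mu\alpha\nu\beta}\varphi^{\alpha\beta}. \label{D}
\end{equation}
We assume these conditions. The action (\ref{SB}) results from eliminating the auxiliary field $\varphi_{\mu\nu}=2(\Box+\hat P)^{-1}E_{\mu\nu}$ in
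\begin{equation}
S_B[g,\varphi]=\frac{M^2}2\int d^4x\,g^{1/2}
\Big(-\varphi^{\mu\nu}E_{\mu\nu}+\frac14\,\varphi^{\mu\nu}(\Box+\hat P)\varphi_{\mu\nu}\Big). \label{SBloc}
\end{equation}

Compare this with the Einstein action $I[g]=-\frac{M^2}2\int d^4x\,g^{1/2}R$, expanded in powers of $\varphi$ as $I[g+\varphi]=I[g]+I_1+I_2+I_3+\dots$. The first two terms are
\begin{equation}
I_1=\frac{M^2}2\int d^4x\,g^{1/2}\,G^{\mu\nu}\varphi_{\mu\nu},\qquad
I_2=-\frac{M^2}8\int d^4x\,g^{1/2}\,\varphi^{\mu\nu}\hat D\varphi_{\mu\nu}+\dots,
\end{equation}
where the omitted terms of $I_2$ contain the Ricci tensor or are bilinear in the trace $\varphi^\mu_\mu$ and the divergence $\nabla^\mu\varphi_{\mu\nu}$. Hence $S_B[g,\varphi]=-I_1-I_2+N$, where $N$ consists of terms of these two kinds and the term $\varphi^\mu_\mu R$. Equivalently,
\begin{equation}
S_B[g,\varphi]=I[g]-I[g+\varphi]+I_3+N+O(\varphi^4). \label{Taylor}
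\end{equation}

For short wavelengths the background can be taken flat. Let $h_{\mu\nu}$ be the perturbation of $g_{\mu\nu}$ and put $k_{\mu\nu}=h_{\mu\nu}+\varphi_{\mu\nu}$. For transverse traceless fields the quadratic part of (\ref{Taylor}) is the Einstein action of $h$ minus that of $k$, so $k$ is a ghost. If also $\Box h_{\mu\nu}=\Box k_{\mu\nu}=0$, then $R_{\mu\nu}$, $\varphi^\mu_\mu$ and $\nabla^\mu\varphi_{\mu\nu}$ are of second order in the fields, and $N$ is of fourth order. Let ${\cal V}$ be the symmetric trilinear form given by the cubic part of $I$. The on-shell cubic vertex of (\ref{SBloc}) is then
\begin{equation}
{\cal V}(h,h,h)-{\cal V}(k,k,k)+{\cal V}(k-h,k-h,k-h)
=3{\cal V}(h,h,k)-3{\cal V}(h,k,k). \label{vertex}
\end{equation}
On shell ${\cal V}$ is the three-graviton amplitude. It is nonzero for complex momenta \cite{BC} and is unchanged by local nonlinear field redefinitions. A real linear mixing of $h$ and $k$ cannot separate the fields either, because $hk(h-k)$ has three distinct real linear factors, which $ax^3+by^3$ never has.

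Boundary conditions on $\varphi_{\mu\nu}$ exclude independent incoming ghost waves \cite{B1,B2}, but they do not remove this vertex. A gravitational wave emitted by matter has $\varphi=-h$, that is $k=0$, at first order. By (\ref{vertex}) such waves act as a source for the ghost at second order, and they lack the Einstein self-coupling ${\cal V}(h,h,h)$. The rescaling of \cite{BG} changes only the matter action and leaves (\ref{vertex}) as it is.

{\bf Treatment of nonlocality.}
Eq.~(\ref{Taylor}) suggests keeping the full difference of Einstein actions. We take as auxiliary fields a metric $f_{\mu\nu}$, a scalar $\sigma$ and a Lagrange multiplier $\Lambda(x)$, and set
\begin{eqnarray}
&&S[g;f,\sigma,\Lambda]=\frac{M^2}2\int d^4x\,\Big\{\gamma^{1/2}
\big[-R(\gamma)+2\gamma^{\mu\nu}\partial_\mu\sigma\partial_\nu\sigma+2\Lambda\,U(\sigma)\big]\nonumber\\
&&\qquad\qquad\qquad\qquad\qquad
+f^{1/2}\big[R(f)-2\Lambda\big]\Big\},
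\qquad \gamma_{\mu\nu}\equiv\Omega^{-2}(\sigma)\,g_{\mu\nu}. \label{local}
\end{eqnarray}
Matter couples minimally to $g_{\mu\nu}$. The functions $U$ and $\Omega$ are smooth, positive and dimensionless, with
\begin{equation}
U=1+\mu\sigma^2+O(\sigma^3),\qquad \Omega=1+\beta\sigma+O(\sigma^2). \label{UO}
\end{equation}
The multiplier fixes $\det f$, so ten auxiliary components remain, as in (\ref{SBloc}). Without $\sigma$ this is a constrained bigravity of the kind studied in \cite{MG}. The only dimensional constant is $M$. Under $g\to cg$, $f\to cf$, $\Lambda\to\Lambda/c$ the action is multiplied by $c$, as is (\ref{SB}).

The metric theory is obtained by eliminating the auxiliary fields, and we use the boundary conditions of \cite{B2,BG}. In Euclidean signature the auxiliary fields are regular on a closed manifold, which yields a nonlocal functional $S[g]$. The causal equations are obtained by varying first, continuing to Lorentzian signature, and making the auxiliary fields trivial in the remote past,
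\begin{equation}
f_{\mu\nu}=g_{\mu\nu},\qquad \sigma=0. \label{ret}
\end{equation}
For (\ref{SBloc}) the corresponding condition $\varphi_{\mu\nu}=0$ gives the retarded prescription of \cite{B1}. We adopt this rule as the definition of the causal theory and do not derive it from a quantum theory. As we show below, the condition on $f_{\mu\nu}$ affects $g_{\mu\nu}$ only through the value of one constant.

{\bf Nonlocal action and its Einstein vacua.}
The field $f_{\mu\nu}$ can be eliminated in closed form. The equations for $f_{\mu\nu}$ and $\Lambda$ are
\begin{equation}
G_{\mu\nu}(f)+\Lambda f_{\mu\nu}=0,\qquad f^{1/2}=U\gamma^{1/2}. \label{feq}
\end{equation}
The Bianchi identity for $f_{\mu\nu}$ gives $\partial_\mu\Lambda=0$. Thus $f_{\mu\nu}$ is an Einstein metric whatever $g_{\mu\nu}$ may be.

Let $\bar g_{\mu\nu}$ be any Einstein metric on a closed connected manifold, with $\bar R_{\mu\nu}=\bar\Lambda\bar g_{\mu\nu}$, $\bar\Lambda\neq0$, and volume $\bar V$. The number $Y=4\bar\Lambda\bar V^{1/2}$ is unchanged by rescaling $\bar g_{\mu\nu}$. For the sphere $Y=8\sqrt6\,\pi$. By Moser's theorem \cite{Moser}, two positive volume elements with the same total volume on such a manifold are related by a diffeomorphism. Rescale $\bar g_{\mu\nu}$ to the volume $V_f=\int d^4x\,\gamma^{1/2}U$ and apply the diffeomorphism that takes its volume element to $U\gamma^{1/2}$. The result solves (\ref{feq}) with $\Lambda=Y/4V_f^{1/2}$. On this branch the multiplier terms in (\ref{local}) cancel and $\int d^4x\,f^{1/2}R(f)=YV_f^{1/2}$. Therefore
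\begin{equation}
S[g]=\frac{M^2}2\,\mathop{\rm ext}_{\sigma}\left\{\int d^4x\,\gamma^{1/2}\big[-R(\gamma)+2(\nabla\sigma)^2_\gamma\big]
+Y\Big(\int d^4x\,\gamma^{1/2}U\Big)^{1/2}\right\}, \label{action}
\end{equation}
where the extremum is taken at fixed $g=\Omega^2\gamma$. Its existence is shown below.

At $\sigma=0$ the variation of the braces with respect to $\gamma_{\mu\nu}$ is proportional to $G^{\mu\nu}+(Y/4V^{1/2})g^{\mu\nu}$, where $V$ is the volume of $g$. This vanishes for $g=c\bar g$ with any $c>0$. The variation with respect to $\sigma$ at fixed $\gamma$ vanishes because $U'(0)=0$. Hence the whole ray $c\bar g$ is stationary, with $S=0$ and $\Lambda=\bar\Lambda/c$ of arbitrary magnitude.

To find the quadratic action, put $g=\bar g+h$ and drop the bars. The ray is a null direction of the second variation, so we may assume that the trace $h$ has zero mean. The linearized Ricci scalar $R_{(1)}=\nabla^\mu\nabla^\nu h_{\mu\nu}-\Box h-\Lambda h$ then has zero mean too. Write $\int$ for $\int d^4x\,g^{1/2}$ and $\tilde h_{\mu\nu}$ for the traceless part of $h_{\mu\nu}$. The quadratic part of the Einstein action with a fixed $\Lambda$-term is
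\begin{equation}
I^\Lambda_{(2)}[h]=\frac{M^2}4\int h^{\mu\nu}\,\delta(G_{\mu\nu}+\Lambda g_{\mu\nu})
=\frac{M^2}4\int\Big(\tilde h^{\mu\nu}\delta E_{\mu\nu}-\frac14\,hR_{(1)}\Big). \label{I2}
\end{equation}
The first-order perturbation of $\gamma_{\mu\nu}$ is $h_{\mu\nu}-2\beta\sigma g_{\mu\nu}$. The bilinear form behind (\ref{I2}) is symmetric, and $R_{(1)}=-(3\Box+4\Lambda)\psi$ for $h_{\mu\nu}=\psi g_{\mu\nu}$. These two facts give
\begin{equation}
I^\Lambda_{(2)}[h-2\beta\sigma g]=I^\Lambda_{(2)}[h]
+M^2\int\big[\beta\sigma R_{(1)}+\beta^2\sigma(3\Box+4\Lambda)\sigma\big].
\end{equation}
The volume term in (\ref{action}) expands as
\begin{equation}
Y(V+\delta V_f)^{1/2}=4\Lambda V+2\Lambda\,\delta V_f-\frac{\Lambda}{2V}(\delta V_f)^2+\dots.
\end{equation}
The term $2\Lambda\,\delta V_f$ supplies the $\Lambda$-term for $\gamma_{\mu\nu}$ and a mass for $\sigma$. In the last term we need only the first-order value $\delta V_f=-4\beta\int\sigma$. Collecting terms, we obtain
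\begin{eqnarray}
&&S_{(2)}[h,\sigma]=I^\Lambda_{(2)}[h]+M^2\int\big(\beta\sigma R_{(1)}+\sigma L\sigma\big)
-\frac{4M^2\beta^2\Lambda}V\Big(\int\sigma\Big)^2, \label{S2s}\\
&&L=(3\beta^2-1)\Box+4\beta^2\Lambda+m^2,\qquad m^2\equiv\mu\Lambda.
\end{eqnarray}

The Hessian with respect to $\sigma$ is proportional to $L$ on functions of zero mean and to $m^2$ on constants. Suppose that $\mu\neq0$, that $3\beta^2\neq1$, and that $(4\beta^2+\mu)\Lambda/(3\beta^2-1)$ is not a positive eigenvalue of $-\Box$. The Hessian is then an isomorphism between the H\"older spaces $C^{2,\alpha}$ and $C^{0,\alpha}$. The implicit function theorem gives a unique small extremum $\sigma[g]$, smooth in $g$ near $\bar g$, so (\ref{action}) is a well-defined functional of the metric there. At first order $\sigma=-\frac12\beta L^{-1}R_{(1)}$, whence
\begin{equation}
S_{(2)}[h]=I^\Lambda_{(2)}[h]-\frac{M^2\beta^2}4\int R_{(1)}\,
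\frac1{(3\beta^2-1)\Box+4\beta^2\Lambda+m^2}\,R_{(1)}. \label{S2}
\end{equation}
This formula also holds for $\mu=0$, when the constant mode drops out of (\ref{S2s}).\footnote{For $\mu=0$ and $\beta\neq0$ this zero mode obstructs the Euclidean extremum beyond quadratic order. The causal equations are not affected by it or by the other restrictions on $\beta$ and $\mu$.}

Now compare (\ref{S2}) with (\ref{SB}). In the DeWitt gauge $\nabla^\mu h_{\mu\nu}=\frac12\nabla_\nu h$ one has $\delta(R_{\mu\nu}-\Lambda g_{\mu\nu})=-\frac12\hat Dh_{\mu\nu}$. Its traceless part and trace are $\delta E_{\mu\nu}=-\frac12\hat D\tilde h_{\mu\nu}$ and $R_{(1)}=-\frac12(\Box+2\Lambda)h$. Substitution in (\ref{I2}) gives, whenever the inverse operators exist,
\begin{equation}
S_{B\,(2)}=-\frac{M^2}2\int\delta E^{\mu\nu}\frac1{\hat D}\,\delta E_{\mu\nu}
=I^\Lambda_{(2)}[h]-\frac{M^2}8\int R_{(1)}\frac1{\Box+2\Lambda}R_{(1)}. \label{match}
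\end{equation}
This is exactly (\ref{S2}) at
\begin{equation}
\beta=1,\qquad \mu=0. \label{Bpoint}
\end{equation}
The quadratic action of \cite{B1,Sol,BG} is thus one point of a two-parameter family, all of whose members have vacua of arbitrary curvature.

Another member is $U=\Omega=1$. Here $\sigma$ is constant and drops out, leaving
\begin{equation}
S_0[g]=\frac{M^2}2\Big(-\int d^4x\,g^{1/2}R+YV^{1/2}\Big). \label{S0}
\end{equation}
This is built from the normalized total scalar curvature familiar in geometry \cite{Besse}, and it is the only choice that gives exact GR. More precisely, let $\tilde S[g]$ be a differentiable diffeomorphism-invariant functional near the ray $c\bar g$. Suppose that it is stationary at $\bar g$, that $\tilde S[cg]=c\tilde S[g]$, and that the traceless part of $\delta\tilde S/\delta g_{\mu\nu}$ is the same as for the Einstein action. Then $\tilde S=S_0$. Indeed, $\delta(\tilde S-I)/\delta g_{\mu\nu}=\ell\,g^{1/2}g^{\mu\nu}$ for some scalar $\ell$, and covariance gives $\partial_\mu\ell=0$. So $\tilde S-I$ is constant along paths of fixed volume, and by homogeneity it equals $CV^{1/2}$. Homogeneity and stationarity also imply $\tilde S[\bar g]=0$, which fixes $C=M^2Y/2$.

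{\bf Causal equations and nonlinear stability.}
The change of variables $(g,\sigma)\to(\gamma,\sigma)$ is pointwise invertible, so we may vary (\ref{local}) and the matter action with respect to $\gamma_{\mu\nu}$ and $\sigma$. In Lorentzian signature the equations are (\ref{feq}), with absolute values of the determinants, together with
\begin{eqnarray}
&&G_{\mu\nu}(\gamma)+\Lambda U\gamma_{\mu\nu}
=2\partial_\mu\sigma\partial_\nu\sigma-\gamma_{\mu\nu}(\nabla\sigma)_\gamma^2
+\frac{\Omega^2}{M^2}\,T_{\mu\nu}, \label{geq}\\
&&\Box_\gamma\sigma=\frac12\,\Lambda U'-\frac{\Omega^3\Omega'}{2M^2}\,T. \label{seq}
\end{eqnarray}
Here $T_{\mu\nu}$ and its trace $T$ refer to $g_{\mu\nu}$, and $\Lambda$ is constant by (\ref{feq}). The field $f_{\mu\nu}$ does not appear in (\ref{geq})--(\ref{seq}).

It remains to check that (\ref{feq}) places no further restriction on the physical fields. Take any solution of (\ref{geq})--(\ref{seq}) on $[t_0,t_1)\times\mathbb R^3$ with any constant $\Lambda$, and define
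\begin{equation}
\tau(t,{\bf x})=\int_{t_0}^t dt'\,U|\gamma|^{1/2}.
\end{equation}
Since $\partial_t\tau>0$, the functions $(\tau,{\bf x})$ are coordinates, and in them $U|\gamma|^{1/2}=1$. For $\Lambda>0$ put
\begin{equation}
f_{\mu\nu}dx^\mu dx^\nu=-\frac{d\tau^2}{(1+\sqrt{3\Lambda}\,\tau)^2}
+(1+\sqrt{3\Lambda}\,\tau)^{2/3}d{\bf x}^2.
\end{equation}
This is the dS metric with cosmological constant $\Lambda$ and $|f|=1$, so it solves (\ref{feq}). For $\Lambda=-3q^2\leq0$ the same holds for $dz^2+e^{2qz}(-ds^2+dx^2+dy^2)$ with $s=e^{-3qz}\tau$. On other manifolds this argument applies locally.

We have arrived at the main result. {\em The physical fields obey exactly Eqs.~(\ref{geq})--(\ref{seq}) with an arbitrary constant $\Lambda$, and the auxiliary metric influences them only through this constant.} The negative-energy waves of $f_{\mu\nu}$ are not sourced by the physical fields and do not act on them. The equations describe Einstein gravity and a canonical scalar. With ordinary matter their gravitational sector has, on every background, two tensor modes and one scalar mode. All three have positive kinetic terms and the light cones of $g_{\mu\nu}$.

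The condition (\ref{ret}) identifies $\Lambda$ with the value of $R/4$ in the remote past. In vacuum it also gives $\sigma\equiv0$, by uniqueness for the wave equation (\ref{seq}) on a globally hyperbolic spacetime. The vacuum solutions are therefore precisely the Einstein spaces, with any $\Lambda$, and free waves have two polarizations to all orders. If $\Omega=1$, matter does not source $\sigma$ either, and
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi G\,T_{\mu\nu},\qquad G\equiv\frac1{8\pi M^2},
\end{equation}
holds exactly.

For $\Lambda>0$ and $\mu>0$ the dS vacuum is nonlinearly stable, even if free $\sigma$-waves are admitted. This follows from Ringstr\"om's theorem \cite{Ringstrom} for Einstein gravity with a scalar whose smooth potential obeys $W(0)>0$, $W'(0)=0$ and $W''(0)>0$. It applies to initial data on a three-torus that are close, in a sufficiently high Sobolev norm, to those of expanding dS space. Their development is future causally geodesically complete, the scalar decays exponentially, and the expansion rate tends to its dS value. The potential $W=M^2\Lambda U$ meets the hypotheses for every $\Lambda>0$. For $\Lambda<0$ the linear stability bound $m^2\geq3\Lambda/4$ of \cite{BF} becomes $\mu\leq3/4$, again independently of the magnitude of $\Lambda$.

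Linearizing (\ref{geq})--(\ref{seq}) on (A)dS, with the DeWitt gauge for $\gamma_{\mu\nu}$, gives $\sigma=(\beta/2M^2)(m^2-\Box)^{-1}T$ and the retarded potential
\begin{equation}
h_{\mu\nu}=\frac2{M^2}\left[\frac1{\frac23\Lambda-\Box}\Big(T_{\mu\nu}-\frac14\,g_{\mu\nu}T\Big)
+\frac{g_{\mu\nu}}4\,\frac1{\Box+2\Lambda}\,T
+\frac{g_{\mu\nu}}2\,\frac{\beta^2}{m^2-\Box}\,T\right]. \label{pot}
\end{equation}
The first two terms are those of GR. At the point (\ref{Bpoint}) the identity
\begin{equation}
\frac1{4(\Box-\frac23\Lambda)}+\frac1{4(\Box+2\Lambda)}-\frac1{2\Box}
=\frac1{\frac23\Lambda-\Box}\;\frac{\Box-2\Lambda}{\Box+2\Lambda}\;\frac\Lambda{3\Box}
\end{equation}
turns (\ref{pot}) into the potential of \cite{B1}, including its nonlocal trace term. This is an independent check of (\ref{match}).\footnote{The prefactor of the potential is printed in \cite{B1} as $8\pi G_{\rm eff}$. The field equation preceding it there gives $2/M_{\rm eff}^2=16\pi G_{\rm eff}$, in agreement with (\ref{pot}).}

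At distances small compared with $|m|^{-1}$ and $|\Lambda|^{-1/2}$, Eq.~(\ref{pot}) gives the usual scalar-tensor values \cite{DEF}
\begin{equation}
G_{\rm eff}=(1+\beta^2)\,G,\qquad \gamma_{\rm PPN}=\frac{1-\beta^2}{1+\beta^2}. \label{Geff}
\end{equation}
This explains the failure of the GR limit found in \cite{Sol,BG}. In the model (\ref{SB}) matter sources a massless scalar with the fixed coupling $\beta=1$, which corresponds to the Brans--Dicke parameter $\omega=-1$ and to $\gamma_{\rm PPN}=0$. A scalar mode at superhorizon scales was noted in \cite{B3}. In (\ref{local}) the coupling $\beta$ is free, and the limits $\beta\to0$ and $\Lambda\to0$ of (\ref{geq})--(\ref{seq}) are regular.

{\bf Crossover between the GR and infrared phases.}
A GR phase can also coexist with $G_{\rm eff}\gg G$, as was envisaged in \cite{B1}. Let $\Lambda$, $\beta$, $\mu$ and $\epsilon$ be positive, with $\beta\epsilon\ll1$, and choose
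\begin{equation}
\Omega=e^{\beta\epsilon\sin\theta},\qquad U=1+\mu\epsilon^2\sin^2\theta,\qquad \theta=\sigma/\epsilon. \label{model}
\end{equation}
These functions satisfy (\ref{UO}), so the results above apply. With $\rho\equiv-\Omega^4T$, Eq.~(\ref{seq}) becomes
\begin{equation}
\Box_\gamma\theta=m^2\cos\theta\,\Big(\sin\theta+\frac\rho{\rho_*}\Big),
\qquad \rho_*=\frac{2\mu\epsilon}\beta\,M^2\Lambda. \label{theta}
\end{equation}

The constant $\theta=-\pi/2$ solves this equation for any matter distribution. Eq.~(\ref{geq}) is then exactly the Einstein equation for $g_{\mu\nu}$, with Newton constant $G_N=e^{-2\beta\epsilon}G$ and cosmological constant $e^{2\beta\epsilon}(1+\mu\epsilon^2)\Lambda$. Since $\Omega'=U'=0$ there, perturbations of $\theta$ decouple at linear order. Their mass squared is $m^2(\rho/\rho_*-1)$, which is positive for $\rho>\rho_*$.

For $0\leq\rho<\rho_*$ the equilibrium moves to $\sin\theta=-\rho/\rho_*$, where the coupling is $\Omega'/\Omega=\beta\cos\theta$. Within the Compton length of the scalar the gravitational constant is then
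\begin{equation}
G_{\rm eff}=\Omega^2G\left[1+\beta^2\Big(1-\frac{\rho^2}{\rho_*^2}\Big)\right].
\end{equation}
It rises from $G_N$ at $\rho=\rho_*$ to $(1+\beta^2)G$ in the dS vacuum. In symmetron models \cite{symmetron} the critical density is a dimensional input. Here it is a fixed multiple of $M^2\Lambda$ and follows the integration constant. For example, $\mu=\beta/2\epsilon$ gives $\rho_*=M^2\Lambda$, while $\mu\sim1$ gives a force of horizon range and a lower critical density.

The transition can also be controlled for an isolated body in the dS vacuum. We work in the static Newtonian limit well inside the horizon and keep the full nonlinearity of (\ref{theta}). Let $\rho\geq0$ be a given smooth density of compact support, with Newtonian potential $\Phi_N$, so that $\Delta\Phi_N=4\pi G\rho$. Then $u=-\theta$ obeys
\begin{equation}
-\Delta u=F(u)\equiv\cos u\,(J-m^2\sin u),\qquad J=\frac{4\pi G\beta}\epsilon\,\rho, \label{static}
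\end{equation}
and test particles move in the potential $\Phi_N+\ln\Omega=\Phi_N-\beta\epsilon\sin u$.

Put $w=\beta|\Phi_N|/\epsilon$, so that $-\Delta w=J$. For $\kappa\geq\sup J+m^2$ the function $\kappa u+F(u)$ is nondecreasing on $[0,\pi/2]$. The map $u\mapsto(\kappa-\Delta)^{-1}(\kappa u+F(u))$ therefore preserves order. It sends $0$ to a nonnegative function and fixes the constant $\pi/2$. It also preserves the inequality $u\leq w$, because $F\leq J$. Its iterates starting from $0$ thus increase to a solution of (\ref{static}) with
\begin{equation}
0\leq u\leq\min\,(\pi/2,\,w). \label{bounds}
\end{equation}
This solution vanishes at infinity and shares the symmetries of $\rho$.

For a weak source, $\delta\equiv\sup w\ll1$. The inequalities $\cos\delta\leq\cos u\leq1$ and $u\cos^2\delta\leq\sin u\cos u\leq u$, together with positivity of the Yukawa kernel, give
\begin{equation}
\cos\delta\;\frac1{m^2-\Delta}\,J\;\leq\;u\;\leq\;\frac1{m^2\cos^2\delta-\Delta}\,J.
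\end{equation}
Such a source has the enhanced potential described by (\ref{pot}) and (\ref{Geff}), up to relative corrections $O(\delta^2)$ in its strength and range.

Now consider a spherical body of radius $r_0$ with an arbitrary density profile. Outside it the function $v=ru$ is bounded by (\ref{bounds}), and it obeys $0\leq v''\leq m^2v$ by (\ref{static}). A bounded convex function on a half-line has $v'\leq0$ and $v'\to0$. The quantity $v'^2-m^2v^2$ then has derivative $2v'(v''-m^2v)\geq0$ and a nonpositive limit, so $-v'\leq mv$. The flux $Q=-r^2u'=v-rv'$ is nonnegative and satisfies $Q'=-rv''\leq0$. Hence $Q\leq Q(r_0)\leq\frac\pi2r_0(1+mr_0)$. The extra acceleration is $\delta a=\beta\epsilon\cos u\;Q/r^2$, while the Newtonian one is $a_N=r_0|\Phi_N(r_0)|/r^2$. Therefore
\begin{equation}
0\leq\frac{\delta a}{a_N}\leq\frac\pi2\,\frac{\beta\epsilon\,(1+mr_0)}{|\Phi_N(r_0)|}
\qquad\mbox{for all }r\geq r_0. \label{screen}
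\end{equation}
This is a profile-independent form of the thin-shell estimate of \cite{symmetron,KW}. The deviation from GR is controlled by $\beta\epsilon$, which can be made small however large the infrared enhancement $1+\beta^2$ is. For the Sun $|\Phi_N(r_0)|\simeq2\times10^{-6}$, so $\beta\epsilon=10^{-12}$ and $mr_0\ll1$ give $\delta a/a_N<10^{-6}$.

{\bf Conclusions.}
The models (\ref{local}), with the nonlocal metric action (\ref{action}), keep the covariance and the arbitrary vacuum curvature of \cite{B1}, and they contain its linearized theory at the point (\ref{Bpoint}). They go beyond \cite{B1,B2,Sol,BG,B3} in three respects. The ghost decouples from the exact equations on every background, whereas the earlier model has the vertex (\ref{vertex}). The GR limit holds with minimal coupling, exactly for $\Omega=1$ and in the dense phase of (\ref{model}), and with the error bound (\ref{screen}) around isolated bodies. Finally, the crossover to enhanced attraction is dynamical and occurs at a density proportional to $M^2\Lambda$. The price is that the causal equations are those of a local scalar-tensor theory, in which the auxiliary metric leaves only the integration constant $\Lambda$.

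A vacuum energy or an inflaton, which was a difficulty in \cite{B1}, does not obstruct the Lorentzian solutions, since the GR phase exists for any $T_{\mu\nu}$. A vacuum energy present in the remote past does require initial data for $f_{\mu\nu}$ other than (\ref{ret}). It also separates the observed curvature from the constant $\Lambda$ that sets $\rho_*$.

Several problems remain open. The value of $\Lambda$ is not predicted. Our analysis is classical, and we have not derived the action from a quantum theory or examined its radiative stability. The dark matter effect is realized only in the sense of \cite{B1}, as enhanced attraction in dilute regions. It does not enhance lensing, and by (\ref{screen}) it is suppressed outside bodies with $|\Phi_N|\gg\beta\epsilon(1+mr_0)$. We do not claim that it accounts for galactic rotation curves.

\begin{thebibliography}{99}
\bibitem{acceleration} A.~G.~Riess et al., Astron. J. {\bf 116} (1998) 1009; S.~Perlmutter et al., Astrophys. J. {\bf 517} (1999) 565.
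\bibitem{B1} A.~O.~Barvinsky, Phys. Lett. {\bf B710} (2012) 12, arXiv:1107.1463.
\bibitem{B2} A.~O.~Barvinsky, Phys. Rev. {\bf D85} (2012) 104018, arXiv:1112.4340.
\bibitem{Sol} S.~N.~Solodukhin, {\em Positive cosmological constant, non-local gravity and horizon entropy}, arXiv:1203.2961.
\bibitem{BG} A.~O.~Barvinsky and Yu.~V.~Gusev, {\em New representation of the nonlocal ghost-free gravity theory}, arXiv:1209.3062.
\bibitem{B3} A.~O.~Barvinsky, {\em Aspects of nonlocality in quantum field theory, quantum gravity and cosmology}, arXiv:1408.6112.
\bibitem{unstable} P.~G.~Ferreira and A.~L.~Maroto, Phys. Rev. {\bf D88} (2013) 123502; H.~Nersisyan, Y.~Akrami, L.~Amendola, T.~S.~Koivisto, J.~Rubio and A.~R.~Solomon, {\em Instabilities in tensorial nonlocal gravity}, arXiv:1610.01799.
\bibitem{Linde} A.~D.~Linde, Phys. Lett. {\bf B200} (1988) 272.
\bibitem{MG} M.~Montesinos and D.~Gonzalez, {\em Trace-free Einstein gravity as a constrained bigravity theory}, arXiv:2501.11939.
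\bibitem{HT} M.~Henneaux and C.~Teitelboim, Phys. Lett. {\bf B222} (1989) 195.
\bibitem{SZ} M.~Shaposhnikov and D.~Zenh\"ausern, Phys. Lett. {\bf B671} (2009) 187.
\bibitem{global} A.~A.~Tseytlin, Phys. Rev. Lett. {\bf 66} (1991) 545; N.~Kaloper and A.~Padilla, Phys. Rev. Lett. {\bf 112} (2014) 091304.
\bibitem{symmetron} K.~Hinterbichler and J.~Khoury, Phys. Rev. Lett. {\bf 104} (2010) 231301, arXiv:1001.4525; M.~Pietroni, Phys. Rev. {\bf D72} (2005) 043535; K.~A.~Olive and M.~Pospelov, Phys. Rev. {\bf D77} (2008) 043524.
\bibitem{BC} P.~Benincasa and F.~Cachazo, {\em Consistency conditions on the S-matrix of massless particles}, arXiv:0705.4305.
\bibitem{Moser} J.~Moser, Trans. Amer. Math. Soc. {\bf 120} (1965) 286.
\bibitem{Besse} A.~L.~Besse, {\em Einstein Manifolds}, Springer (1987), Chapter 4.
\bibitem{Ringstrom} H.~Ringstr\"om, Invent. Math. {\bf 173} (2008) 123.
\bibitem{BF} P.~Breitenlohner and D.~Z.~Freedman, Annals Phys. {\bf 144} (1982) 249.
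\bibitem{DEF} T.~Damour and G.~Esposito-Far\`ese, Class. Quantum Grav. {\bf 9} (1992) 2093.
\bibitem{KW} J.~Khoury and A.~Weltman, Phys. Rev. {\bf D69} (2004) 044026.
\end{thebibliography}

\end{document}
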